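\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\title{Solving compressed one variable equations in torsion-free hyperbolic groups in polynomial time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Compressed one variable equations in hyperbolic groups}
\authorrunning{Claude}
\nolinenumbers
\hideLIPIcs

\newcommand{\Ocomp}{\mathcal O}
\newcommand{\inv}{^{-1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\maketitle

\begin{abstract}
An equation with one variable over a group $G$ is a word $w$ over the generators of $G$ and $X, X\inv$; its solutions are the elements $x$ with $w(x)=1$.
When $G$ is free and $w$ is written out explicitly, all solutions can be found in polynomial time.
We show that this remains true for every torsion-free hyperbolic group, even when the equation is compressed by a straight-line program and so may be exponentially long.
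The compressed case is new already for free groups.
The algorithm returns the solution set as a union of polynomially many sets $\{u^iv^jg : (i,j)\in\Lambda\}$, where $\Lambda$ is a coset of a subgroup of $\Z^2$.
Following Ferens and Je\.z, it substitutes words with parametric powers for the variable and looks for an exponent that is almost zero.
Most of the analysis is geometric and shows that polynomially many such substitutions suffice.
\end{abstract}

\section{Introduction}

\subparagraph{Equations in hyperbolic groups}
Let $G$ be a finitely generated group.
An equation with one variable is an element $w$ of the free product $G*\gen X$.
A solution is an $x\in G$ such that $w(x)=1$, where $w(x)$ is the image of $w$ under the substitution $X\mapsto x$.
The conjugacy problem and the computation of roots and of centralisers are special cases of solving such equations.

Satisfiability of arbitrary systems of equations is decidable in torsion-free hyperbolic groups, by Rips and Sela~\cite{RS}, and in all hyperbolic groups, by Dahmani and Guirardel~\cite{DG}.
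Ciobanu and Elder~\cite{CE} showed that a description of all solutions can be computed in polynomial space.
The problem is {\sf NP}-hard already for quadratic equations~\cite{KMTV}.

For one variable, efficient algorithms are known in free groups.
There the solution set of a nontrivial equation is a finite union of points and cosets of cyclic subgroups; this goes back to Lyndon~\cite{Lyndon} and Appel~\cite{Appel}, see~\cite{CR} for a complete proof.
Bormotov, Gilman and Myasnikov~\cite{BGM} computed this set in polynomial time, and Ferens and Je\.z~\cite{FJ} in cubic time.
Ould Houcine~\cite{OH} studied one variable over torsion-free hyperbolic groups.
He proved that solution sets have the same form exactly when all two-generated subgroups are free.
To our knowledge, no polynomial-time algorithm has been given for this class of groups.

\subparagraph{Compressed equations}
A straight-line program (SLP) is a context-free grammar that generates a single word, whose length may be exponential in the size of the grammar.
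In free groups, the word and conjugacy problems for words given by SLPs are solvable in polynomial time, by Lohrey~\cite{Lohrey06} and Schleimer~\cite{Schleimer}.
Holt, Lohrey and Schleimer~\cite{HLS} extended this to hyperbolic groups and also solved the compressed simultaneous conjugacy and centraliser problems.
These problems are systems of equations in which the variable occurs twice per equation.
In a general compressed equation both the length of the constants and the number of occurrences of the variable can be exponential.
The algorithms of~\cite{BGM,FJ} then need exponential time.
The general polynomial space bound still applies, as each nonterminal can be replaced with a new variable.

\subparagraph{Our results and proof outline}
We solve compressed equations with one variable in polynomial time.

\begin{theorem}\label{thm:main}
Fix a torsion-free hyperbolic group $G$.
Given a system of equations with one variable over $G$, each of them given by an SLP, we can compute the set of all its solutions in polynomial time.
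Unless all equations are trivial in $G*\gen X$, this set is returned as a union of polynomially many sets
\begin{equation}\label{eq:form}
\{u^iv^jg \: : \: (i,j)\in\Lambda\}\enspace,
\end{equation}
where $u,v,g\in G$ are given by SLPs and $\Lambda$ is a coset of a subgroup of $\Z^2$, given in binary.
\end{theorem}

Two powers are needed in~\eqref{eq:form}.
Suppose that $a,b$ do not commute but satisfy a nontrivial relation $r(a,b)=1$.
Then every $a^ib^j$ is a solution of $r(a,XbX\inv)$, and every $a^iba^{-i}$ is a solution of $r(a,X)$.
The group is not a part of the input, and we do not estimate the degree of the polynomial.
The proof does not cover groups with torsion, as it needs every nontrivial element to have an axis.

The algorithm has two stages.
The first one finds polynomially many words $u_1^{I_1}u_2^{I_2}u_3^{I_3}g$, with integer parameters $I_1,I_2,I_3$, whose values include all solutions.
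For a solution $x$, the equation describes a closed path in the Cayley graph, and such a path has to backtrack.
We first deduce that the geodesic from $1$ to $x$ consists of two parts, each following one of few known rays.
The point at which they meet still has exponentially many possible positions.
We therefore look at the backtracking again, at a scale chosen according to this point.
This shows that $x$ moves a segment close to another one, and that the positions of both segments are known up to a multiple of their length and up to periodic shifts.
Such elements can be listed using compressed pattern matching.

The second stage substitutes each of these words for $X$ and performs all cancellations that do not depend on the parameters.
If parametric powers remain, then at every solution one of them is almost trivial, which is a linear condition on the parameters.
There may be exponentially many powers, but they yield only polynomially many different conditions.
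Each condition removes one parameter.

\subparagraph{Connection to earlier techniques}
The two-stage plan comes from the algorithms for free groups~\cite{Appel,BGM,FJ}, as does the use of backtracking, which goes back to Nielsen.
The key idea that we take from Ferens and Je\.z~\cite{FJ} is to reduce the parametric word symbolically, to show that some exponent is almost zero, and to count different exponents instead of their occurrences.
Their first stage cannot be reused.
It creates parametric words for all prefixes and suffixes of the constants, and in our setting there are exponentially many of those.

That a reduced word with large exponents is nontrivial is Baumslag's lemma~\cite{Baumslag}.
Quantitative versions for hyperbolic groups underlie the work on knapsack problems~\cite{MNU,Lohrey20,BB}, and Macdonald~\cite{Macdonald} combined large powers with SLPs.
Our symbolic reduction follows the scheme of compressed free reduction~\cite{Lohrey06}.
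Replacing approximate matching of geodesics with exact matching of shortlex words is in the spirit of the conjugacy algorithms in~\cite{EH,HLS}.

\section{Definitions and preliminaries}

\subsection{Notions}

\subparagraph{Hyperbolic groups}
We fix $G$ with a finite, symmetric and ordered generating set, and identify the elements of $G$ with the vertices of the Cayley graph.
We write $d$ for the distance, $|g|=d(1,g)$, and $[y,z]$ for a geodesic, whose ends may be \emph{ideal points}, i.e.\ points of the boundary of $G$.
The Gromov product is $(y|z)_p=\frac12(d(p,y)+d(p,z)-d(y,z))$; it extends to ideal $y,z$ in the usual way.
We fix $\delta$ such that
\begin{equation}\label{eq:hyp}
(y|z)_p\geq\min\{(y|s)_p,(s|z)_p\}-\delta \quad\text{for all } p,s,y,z\in G\enspace.
\end{equation}

Constants hidden in $\Ocomp(\cdot)$ depend only on $G$.
When a proof chooses a large constant $K$, the $\Ocomp(1)$ terms in that proof do not depend on $K$.
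Two points are \emph{close} when their distance is $\Ocomp(1)$.
A geodesic \emph{runs along} a set when all its points are close to this set.
The \emph{projection} of a point to a geodesic is a nearest point on it.
It is well defined up to $\Ocomp(1)$, also for ideal points other than the ends of the geodesic.

The hull of a bounded number of points is a tree up to an additive error $\Ocomp(1)$, see~\cite[Chapter~8]{CDP}.
Statements about such configurations can therefore be checked in a tree.
We use in particular the following ones.
\begin{description}
\item[T1] The geodesics $[p,y]$ and $[p,z]$ run along each other for the distance $(y|z)_p+\Ocomp(1)$, which is also $d(p,[y,z])+\Ocomp(1)$.
\item[T2] The projection of a geodesic $\sigma'$ to a geodesic $\sigma$ is, up to $\Ocomp(1)$, the interval between the projections of the ends of $\sigma'$.
This interval has length $\Ocomp(1)$ or runs along $\sigma'$.
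Each point of $\sigma'$ is close to $\sigma$ or projects close to an end of the interval.
\item[T3] A geodesic from a point of $\sigma$ to a point of $\sigma'$ runs along a geodesic from an end of $\sigma$ to an end of $\sigma'$.
\end{description}

\subparagraph{Axes}
Every $g\neq1$ has two ideal fixed points $g^{\infty}, g^{-\infty}$, an \emph{axis} $A(g)=[g^{-\infty},g^\infty]$ and a translation length $\tau(g)=\lim_k|g^k|/k$.
We use the following standard properties of torsion-free hyperbolic groups, see~\cite{BH,CDP}, and~\cite{Bogopolski} for the last one.
\begin{description}
\item[A1] The numbers $\tau(g)$, for $g\ne1$, are bounded below by a positive constant.
The element $g^k$ shifts $A(g)$ along itself by $k\tau(g)+\Ocomp(1)$.
\item[A2] If $p'$ is the projection of $p$ to $A(g)$, then $[p,gp]$ passes close to $p'$ and to $gp'$, and $d(p,gp)=\tau(g)+2d(p,A(g))+\Ocomp(1)$.
In particular, the first half of $[p,gp]$ runs along $[p,g^\infty]$.
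\item[A3] The centraliser of $g\ne 1$ is infinite cyclic and malnormal; its generators are the \emph{roots} of $g$.
If $g,h$ do not commute, then the projection of $A(h)$ to $A(g)$ has length $\Ocomp(\tau(g)+\tau(h))$.
\end{description}

\subsection{Chains}
A \emph{chain} is a sequence of points $z_t$ of $G$.
Its \emph{steps} are the pairs $z_t,z_{t+1}$.
We write $d_t=d(z_t,z_{t+1})$ for the length of a step and $g_t=(z_{t-1}|z_{t+1})_{z_t}$ for the \emph{backtracking} at $z_t$; at the two ends of a finite chain we put $g_t=0$.
A chain is \emph{closed} if it is indexed by $\Z$ and periodic.
The next lemma is well known.

\begin{lemma}\label{lem:chain}
If a chain $z_0,\ldots,z_{k+1}$ satisfies $d_t>g_t+g_{t+1}+3\delta$ for $0\le t\le k$, then $z_0\neq z_{k+1}$, and $(z_0|z_{k+1})_{z_t}\leq g_t+2\delta$ for all $t$.
In particular, no closed chain satisfies this inequality for all $t$.
\end{lemma}
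\begin{proof}
We show by induction that $(z_0|z_{t+1})_{z_t}\leq g_t+\delta$.
If this holds for $t$, then
$(z_0|z_t)_{z_{t+1}}=d_t-(z_0|z_{t+1})_{z_t}>g_{t+1}+2\delta$,
and~\eqref{eq:hyp} yields $(z_0|z_{t+2})_{z_{t+1}}\le g_{t+1}+\delta$.
Hence $d(z_0,z_{t+1})\geq d(z_0,z_t)+d_t-2g_t-2\delta$, and summing gives $d(z_0,z_{k+1})>0$.
The same induction from the other end gives $(z_{k+1}|z_{t+1})_{z_t}>g_t+2\delta$, and one more use of~\eqref{eq:hyp} gives the second claim.
\end{proof}

We also need to allow short steps, as long as they are isolated.

\begin{lemma}\label{lem:short}
Let $\eta>5\delta$ and $\Delta\geq100\eta$.
Suppose that in a closed chain no two consecutive steps are both shorter than $\Delta$.
Then for some $t$
\begin{enumerate}[(i)]
\item $d_{t-1},d_t\geq3\eta$ and $g_t>\eta$, or
\item $d_t<3\eta$ and $(z_{t-1}|z_{t+2})_{z_t}\geq\Delta/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
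Suppose that both fail.
Call a step short if $d_t<3\eta$, and delete the second point of each short step.
At the first point of a short step, the new backtracking is less than $\Delta/3+3\eta$.
At any other point the backtracking was at most $\eta$.
If a neighbour of this point was deleted, then it was at distance at least $\Delta$ and was replaced with a point within $3\eta$ of it.
So by~\eqref{eq:hyp} the new backtracking is at most $\eta+\delta$.

A step with length in $[3\eta,\Delta)$ is unchanged and both its ends are of the second kind.
All other steps now have length at least $\Delta-3\eta$.
In both cases the inequality of Lemma~\ref{lem:chain} holds, a contradiction.
\end{proof}

\section{Operations on compressed elements}
From now on, elements of $G$ are given by SLPs and integers are given in binary.
We use the following results of Holt, Lohrey and Schleimer~\cite{HLS}.
In any fixed hyperbolic group one can, in polynomial time,
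\begin{itemize}
\item compute an SLP for the shortlex word of an element, and so its length;
\item decide whether two elements are conjugate, and if so, compute a conjugating element;
\item compute a finite generating set of the centraliser of an element.
\end{itemize}
For words given by SLPs, one can also compute in polynomial time the longest common prefix and the first occurrence of one word in another~\cite{Jez}.
Grammars that may additionally take a subword of a nonterminal can be converted to SLPs in polynomial time~\cite{Hagenah}, see also~\cite{Schleimer}.
Ideal points will always be of the form $ya^\infty$ and are given by $y$ and $a$.

\begin{lemma}\label{lem:ops}
The following can be computed in polynomial time.
\begin{enumerate}
\item Up to $\Ocomp(1)$: Gromov products, projections of points to geodesics, and points of a geodesic at a given distance from a given point on it.
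\item Given $u\neq1$ and points $y,y'$ other than $u^{\pm\infty}$, a set of $\Ocomp(1)$ integers that contains every $k$ such that the projections of $y$ and $u^ky'$ to $A(u)$ are at distance at most $C\tau(u)$.
Here $C$ is any fixed constant.
\item A root $r$ of a given $u\neq1$. Given $g$, also the $k$ with $g=r^k$, if there is one.
\end{enumerate}
\end{lemma}
\begin{proof}
For non-ideal points the first claim follows from T1 and the computation of shortlex words.
Let $M$ be the sum of all lengths and distances involved.
By A3, two ideal points either coincide, which is detected by a commutation test and a comparison of directions, or the rays towards them diverge within distance $\Ocomp(M)$ from $1$.
So each $ya^\infty$ can be replaced with $ya^N$ for a suitable $N=\Ocomp(M)$.

By A1, the signed distance between the two projections in the second claim is $k\tau(u)+\mathrm{const}+\Ocomp(1)$.
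We find a change of its sign by binary search and return the integers within $\Ocomp(1)$ of it.
This also gives $\Ocomp(1)$ candidates for the $k$ with $g=u^k$, and each of them can be tested.

Finally, we can decide whether an element of the centraliser of $u$ is trivial.
If it is not, a bounded power of it shows in which direction it shifts $A(u)$.
So the order on this cyclic group is decidable, and division with remainder can be done by binary search.
Euclid's algorithm then turns the generating set into a single generator.
\end{proof}

We call an element, a point or a number \emph{known} if it belongs to a list that can be computed from the equation in polynomial time.
The list does not depend on the solution under consideration.
A polynomial-time operation applied to a bounded number of known objects yields a known object.
A \emph{known segment} is the shortlex geodesic between two known elements.

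\section{Superset of solutions}\label{sec:superset}
A \emph{known family} is a set $\gen{u_1}\gen{u_2}\gen{u_3}g$ with known, possibly trivial, $u_1,u_2,u_3,g$.
Constants can be moved to the right by conjugating the $u_i$.
So known families are closed under inversion and under multiplication by known elements.
The aim of this section is the following lemma.

\begin{lemma}\label{lem:superset}
If $w\neq1$ in $G*\gen X$, then every solution of $w$ lies in a known family.
\end{lemma}

If $w$ is conjugate to an element of $G$, then it has no solutions.
So we assume that it is conjugate to a cyclically reduced word $w_0$ that contains the variable.
We fix a solution $x$.

\subsection{Junctions}
A \emph{junction} consists of two cyclically consecutive occurrences of the variable in $w_0$ and the constant between them.
There are three kinds: \emph{left loops} $X\inv aX$, \emph{right loops} $XbX\inv$, and \emph{transitions} $XcX$ or $X\inv c\inv X\inv$.
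Here $a,b\neq1$.

\begin{lemma}\label{lem:junctions}
In polynomial time we can compute sets $C_L,C_R,C_T\subseteq G$ that contain the constants $a$, $b$, $c$, respectively, of all junctions.
The sets $C_L,C_R$ are closed under inverses and do not contain $1$.
\end{lemma}
\begin{proof}
The group $G*\gen X$ is hyperbolic, so we can compute an SLP for the shortlex word of $w^3$.
This word is reduced in the free product and contains every junction of $w_0$.
A rule $A\to BC$ creates at most one new junction, which starts at the last occurrence of the variable in $B$ and ends at the first one in $C$.
We extract these junctions and add the inverses of the loops.
\end{proof}

Take any $p\in G$ and let $q=x\inv p$.
The equality $w_0(x)=1$ describes a closed path in which each occurrence of $X^{\pm1}$ traverses a translate $f\cdot[1,x]$, forwards or backwards.
The points $fp$ form a closed chain, which we call \emph{the chain of $p$}.
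One neighbour of $fp$ in this chain is $f\lambda$ and the other one is $fx\rho$, where
\begin{equation}\label{eq:neighbours}
\lambda\in\{ap : a\in C_L\}\cup\{c\inv q : c\in C_T\}\enspace,\qquad
\rho\in\{bq : b\in C_R\}\cup\{cp : c\in C_T\}\enspace.
\end{equation}
The steps corresponding to the three kinds of junctions have lengths $d(p,ap)$, $d(q,bq)$ and $d(q,cp)$.
Two left loops are never consecutive.

The elements of $C_T\inv$ are known, so we assume that $x\notin C_T\inv$.
For $c\in C_T$ let
\begin{equation*}
\cA_c=\bigl(C_L\cup c\inv C_Rc\cup c\inv C_T\cup C_T\inv c\bigr)\setminus\{1\}\enspace.
\end{equation*}
These are the nontrivial constants that can appear when $w_0$ is rewritten in terms of the variable $Xc$.
Since $xc\neq1$ has infinite order, some constant does appear.
Hence
\begin{equation}\label{eq:rewritten}
(xc)^{e_1}a_1\cdots(xc)^{e_l}a_l=1\quad\text{for some } l\geq1,\ e_i\neq0,\ a_i\in\cA_c\enspace.
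\end{equation}
Finally, let
\begin{align*}
\cA&=C_L\cup\textstyle\bigcup_{c\in C_T}\cA_c\enspace, & \Xi_L&=\{a^\infty : a\in\cA\}\cup C_T\inv\enspace,\\
\cB&=C_R\cup\textstyle\bigcup_{c\in C_T}c\cA_cc\inv\enspace, & \Xi_R&=\{b^\infty : b\in\cB\}\cup C_T\enspace.
\end{align*}
The sets $\cA_c,\cA,\cB$ are closed under inverses, and all these sets consist of known points.
Replacing $X$ with $X\inv$ exchanges $p$ with $q$, $\cA$ with $\cB$, and $\Xi_L$ with $\Xi_R$.
We use this symmetry freely.

\subsection{Two rays}
We show that the beginning and the end of $[1,x]$ follow known rays and that there is nothing in between.
A transition $XcX$ could in principle cancel a long unknown part of $x$ against another copy of it.
The first lemma excludes this.

\begin{lemma}\label{lem:axis}
Let $c\in C_T$ and let $p_0$ be the projection of $1$ to $A(xc)$.
Then $p_0$ is close to $[1,a^\infty]$ for some $a\in\cA_c$.
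\end{lemma}
\begin{proof}
Let $m=xc$, and suppose that $p_0$ is at distance at least $K$ from all these rays, for a large constant $K$.
For $a\in\cA_c$ the axis $A(a)$ runs along $[1,a^\infty]\cup[1,a^{-\infty}]$, so $d(p_0,A(a))\geq K-\Ocomp(1)$.
By A2 and T1, the geodesic $[p_0,ap_0]$ has length at least $2K-\Ocomp(1)$ and follows $[p_0,1]$ for the distance $K-\Ocomp(1)$.

Apply to $p_0$ the prefixes of~\eqref{eq:rewritten} that end after a factor $m^{e_i}$ or $a_i$.
This yields a closed chain in which every second step has length at least $K$.
As $p_0$ is the projection of $1$, we have $(1|m^ep_0)_{p_0}=\Ocomp(1)$ for all $e$.
So the backtracking at every point is at most some $\eta=\Ocomp(1)$, and we may take $\eta>5\delta$.

Lemma~\ref{lem:short} with $\Delta=K$ now gives case~(ii).
That is, for some $e\neq0$ and $a,a'\in\cA_c$ we have $d(p_0,m^ep_0)<3\eta$ and $(ap_0|m^ea'p_0)_{p_0}\geq K/3$.
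Then $m^e$ moves the point of $[p_0,1]$ at distance $K/4$ from $p_0$ by $\Ocomp(1)$.
This point is at distance $K/4-\Ocomp(1)$ from $A(m)$, which contradicts A2.
\end{proof}

\begin{lemma}\label{lem:rays}
There are $p\in[1,x]$, $\xi\in\Xi_L$ and $\zeta\in\Xi_R$ such that $p$ is close to $[1,\xi]$ and $q=x\inv p$ is close to $[1,\zeta]$.
\end{lemma}
\begin{proof}
Let $\alpha=\max_{\xi\in\Xi_L}(x|\xi)_1$ and $\beta=\max_{\zeta\in\Xi_R}(x\inv|\zeta)_1$, and let $K$ be a large constant.
If $\alpha+\beta\geq|x|-2K-1$, we take $p$ at distance about $\alpha$ from $1$.
Otherwise choose $p\in[1,x]$ with $|p|\geq\alpha+K$ and $|q|\geq\beta+K$.
Then $p$ is at distance at least $K-\Ocomp(1)$ from every $[1,\xi]$ and from every $x[1,\zeta]$.

We claim that for all $\lambda,\rho$ from~\eqref{eq:neighbours}, the geodesic $[p,\lambda]$ follows $[p,1]$ and the geodesic $[p,x\rho]$ follows $[p,x]$, both for the distance $K-\Ocomp(1)$.
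Then in the chain of $p$ all steps have length at least $K-\Ocomp(1)$ and all backtracking is $\Ocomp(1)$, which contradicts Lemma~\ref{lem:chain}.

For $\lambda=ap$ the claim follows from A2 and T1, as in Lemma~\ref{lem:axis}.
The case $\rho=bq$ is symmetric.
It remains to consider $\lambda=m\inv p$ and $x\rho=mp$, where $m=xc$ and $c\in C_T$.
Since $c\in\Xi_R$, we have $(x|m)_p=(1|c)_q\geq K-\Ocomp(1)$.
So $[1,m]$ passes close to $p$ and then follows $[p,x]$ for the distance $K-\Ocomp(1)$.

By A2, the geodesic $[1,m]$ consists, up to $\Ocomp(1)$, of $[1,p_0]$, $[p_0,mp_0]$ and $m[p_0,1]$.
By Lemma~\ref{lem:axis}, the first part runs along $[1,a^\infty]$ for some $a\in\cA_c$.
So the third part runs along $x[c,ca^\infty]$, and hence along $x[1,c]\cup x[1,b^\infty]$ for $b=cac\inv\in\cB$.
Both parts are therefore at distance at least $K-\Ocomp(1)$ from $p$.
Thus $p$ is close to the middle part, which runs along $A(m)$, and at distance at least $K-\Ocomp(1)$ from its ends.
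The geodesics $[p,m\inv p]$ and $[p,mp]$ follow $A(m)$ backwards and forwards for the distance $\tau(m)+\Ocomp(1)$, and the claim follows.
\end{proof}

\subsection{Located segments}
Pattern matching determines an element that moves one known segment close to another, provided that the overlap is a fixed fraction of both segments.

\begin{lemma}\label{lem:matching}
Let $\sigma_0,\sigma_0'$ be known segments, let $\sigma'$ run along $\sigma_0'$, and let $|\sigma_0|+|\sigma_0'|=\Ocomp(|\sigma'|+1)$.
If $g\sigma'$ runs along $\sigma_0$, then $g\in\gen rg_0$ for some known $r,g_0$.
Moreover, $gy$ is close to $\sigma_0$ for a known point $y\in\sigma_0'$.
\end{lemma}
\begin{proof}
Cut $\sigma_0'$ into a large enough constant number of pieces of almost equal length.
One of the pieces, say $[y,y']$, runs along $\sigma'$.
Its ends are known and $|\sigma_0|=\Ocomp(d(y,y')+1)$.

Let $\sigma_0$ start at $z$ and be labelled with the shortlex word $S$.
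After possibly exchanging $y$ and $y'$, we have $gy=zS_0s$ and $gy'=zS_0Ps'$, where $S_0P$ is a prefix of $S$ and $|s|,|s'|=\Ocomp(1)$.
A subword of a shortlex word is shortlex.
So $P$ is the shortlex word of $sy\inv y's'^{-1}$, and thus it is known.

If $|P|=\Ocomp(1)$, then $|S|=\Ocomp(1)$ and $g$ is known.
Otherwise we divide the positions of $S$ into $\Ocomp(1)$ windows of length at most $|P|/2$.
By the theorem of Fine and Wilf, the occurrences of $P$ that start in one window form an arithmetic progression, which is determined by the first two of them.
Hence $S_0=S_1R^k$ for known words $S_1,R$ and some $k$, and $g=zS_1R^ksy\inv$.
\end{proof}

We call a segment $\sigma$ \emph{located} if it runs along $v^J\sigma_0$, where $v$ is a known element, $J$ is an arbitrary integer, and $\sigma_0$ is a known segment of length $\Ocomp(|\sigma|+1)$.
Segments of length $0$ are allowed.
All segments below have at most exponential length, so their lengths are known up to a factor of $2$.
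Thus $\sigma$ is located in each of the following situations.
\begin{description}
\item[L1] It runs along a geodesic with known ends and is at distance $\Ocomp(|\sigma|+1)$ from a known element.
\item[L2] It runs along $A(v)$ for a known $v$ with $\tau(v)=\Ocomp(|\sigma|+1)$.
\end{description}
A subsegment that is a fixed fraction of a located segment is located.

\begin{corollary}\label{cor:located}
If $\sigma,\sigma'$ are located, $|\sigma|=\Ocomp(|\sigma'|+1)$, and $g\sigma'$ runs along $\sigma$, then $g$ lies in a known family.
\end{corollary}
\begin{proof}
Let $\sigma$ run along $u^I\sigma_0$ and $\sigma'$ along $v^J\sigma_0'$.
Lemma~\ref{lem:matching} gives $u^{-I}gv^J\in\gen rg_0$.
\end{proof}

The next lemma passes from a large scale to a smaller one.
It will be applied to an element $h$ whose translation length may be much smaller than $|\sigma_0|$.

\begin{lemma}\label{lem:zoom}
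Let $\sigma_0$ be a known segment and $y$ a known point on it.
Let $1\neq h\in\gen rh_0$ for known $r,h_0$, and let $hy$ be close to $\sigma_0$.
Then some located segment of length $\tau(h)+\Ocomp(1)$ runs along $A(h)$.
\end{lemma}
\begin{proof}
Let $e$ be the projection of $y$ to $A(h)$.
By A2, the segment $[e,he]$ has length $\tau(h)+\Ocomp(1)$ and runs along both $A(h)$ and $[y,hy]$, hence along $\sigma_0$.
By L1 it is enough to show that $e$ or $he$ is close to a known point.
This is clear if $h$ is known, so let $h=r^kh_0$ with $r\neq1$.

Let $f$ be the projection of $y$ to $A(r)$; it is a known point.
Then $h\inv f=h_0\inv r^{-k}f$ is, up to $\Ocomp(1)$, the projection of $h\inv y$ to the known geodesic $A'=h_0\inv A(r)$.
Suppose first that $h\inv f$ is within a large constant of the projection to $A'$ of an end of $\sigma_0$.
Then $k$ is known by Lemma~\ref{lem:ops}, and so is $h$.

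Otherwise every geodesic from $h\inv y$ to $\sigma_0$ passes close to $h\inv f$.
So the projection $\pi$ of $h\inv y$ to $\sigma_0$ is close to the projection of $h\inv f$.
By T2, $\pi$ is close either to $h\inv f$ or to the projection of an end of $A'$, and the latter is known.

By A2, the point $e$ is close to the projection of $h\inv y$ to $[y,hy]$.
As $[y,hy]$ runs along $\sigma_0$, it follows that $e$ is close to $\pi$, to $y$ or to $hy$.
In the last case it is also close to $y$, because $d(y,e)\leq d(e,hy)+\Ocomp(1)$.
So either $e$ is close to a known point, or $he$ is close to $f$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:superset}}
Fix $p,q,\xi,\zeta$ from Lemma~\ref{lem:rays}.

\subparagraph{The scale}
The \emph{left legs} are the geodesics $[p,a^\infty]$ for $a\in\cA$ and $[p,c\inv q]$ for $c\in C_T$.
The \emph{left landmarks} are the ends of $[1,\xi]$ and the projections to $[1,\xi]$ of the points $a^\infty$, $c\inv$ and $c\inv\zeta$, for $a\in\cA$ and $c\in C_T$; we omit those that lie at infinity.
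All landmarks are known.
Let $D_L$ be the minimum of the distances from $p$ to the left landmarks and of the numbers $d(p,ap)$ for $a\in\cA$.
Right legs, right landmarks and $D_R$ are defined symmetrically, at $q$.

By symmetry we assume that $D_R\geq D_L$, and we write $D=D_R$.
This number is at most exponential: if $\zeta\in C_T$, then $D\leq|\zeta|+\Ocomp(1)$, and if $\zeta=b^\infty$, then $D\leq d(q,bq)=\Ocomp(|b|)$.

If $D$ is bounded by a constant, then $p$ is close to a landmark or to the axis of a known element with bounded translation length.
So the point $p$ is located, and so is $q$.
As $xq=p$, Corollary~\ref{cor:located} applies.
From now on we assume that $D$ exceeds a large constant.

\begin{claim}\label{cl:legs}
A subsegment of a left leg that has length $\Omega(D)$ and lies within distance $D$ from $p$ is located.
The same holds for right legs and $q$.
Moreover, the part $\ell$ of $[1,\zeta]$ within distance $D$ from $q$ is located, and the first $D$ edges of every right leg run along $\ell$.
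\end{claim}
\begin{claimproof}
The point $p$ is close to $[1,\xi]$, and $c\inv q$ is close to $[c\inv,c\inv\zeta]$.
So by T3 every left leg runs along a geodesic with known ends.
If some left landmark is within distance $D$ from $p$, we use L1.

Otherwise, by T2, the first $D$ edges of each left leg run along $[1,\xi]$.
Since $D_L\leq D$, some $a\in\cA$ satisfies $d(p,ap)\leq D$.
By A2, we have $\tau(a)\leq D+\Ocomp(1)$ and $d(p,A(a))\leq D/2+\Ocomp(1)$.
The ends of the projection of $A(a)$ to $[1,\xi]$ are landmarks or lie at infinity.
So this projection contains the whole part of $[1,\xi]$ within distance $D$ from $p$, up to $\Ocomp(1)$.
By T2 this part runs along $A(a)$, and we use L2.

The same argument applies on the right and shows that $\ell$ is located.
The last statement follows from T2, as no right landmark is closer to $q$ than $D$.
\end{claimproof}

We also know that $d(q,bq)\geq D$ for all $b\in\cB$.
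By A2, the first $D/2$ edges of $[q,bq]$ run along $\ell$.
Let $\epsilon=1/400$.
We apply Lemma~\ref{lem:short} to one of two chains, depending on whether some transition is short.

\subparagraph{Case 1: $d(q,cp)\geq\epsilon D$ for all $c\in C_T$}
We use the chain of $p$, with $\Delta=\epsilon D$ and $\eta=\Delta/100$.
Only left loops can be shorter than $\Delta$, and they are not consecutive.

Suppose that (i) holds.
Then for some $\lambda,\rho$ from~\eqref{eq:neighbours}, the geodesics $[p,\lambda]$ and $x[q,\rho]$ have length at least $3\eta$ and run along each other for the distance $\eta$.
By A2, the first $\eta$ edges of $[p,\lambda]$ run along a left leg, and the first $\eta$ edges of $[q,\rho]$ run along a right leg.
Both segments are located by Claim~\ref{cl:legs}, so $x$ lies in a known family by Corollary~\ref{cor:located}.

Suppose that (ii) holds.
The short step is a left loop with some constant $a$, and $(x\rho|ax\rho')_p\geq\Delta/3$ for some $\rho,\rho'$ as in~\eqref{eq:neighbours}.
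For $h=x\inv ax$ this means that
\begin{equation}\label{eq:h}
d(q,hq)<3\eta\quad\text{and}\quad(\rho|h\rho')_q\geq\Delta/3\enspace.
\end{equation}
We return to this situation after the second case.

\subparagraph{Case 2: $d(q,cp)<\epsilon D$ for some $c\in C_T$}
Let $g=cx$, so that $d(q,gq)<\epsilon D$.
Conjugating~\eqref{eq:rewritten} by $c$ yields $g^{e_1}b_1\cdots g^{e_l}b_l=1$ with $b_i\in\cB$.
We use the closed chain obtained by applying the prefixes of this product to $q$, with $\Delta=D$ and $\eta=4\epsilon D$.
The steps corresponding to the $b_i$ have length at least $\Delta$.

Suppose that (i) holds.
Then for some $e$ the geodesic $[q,g^eq]$ has length at least $12\epsilon D$, and its first $4\epsilon D$ edges run along $\ell$.
By A2, we have $d(q,A(g))\leq\epsilon D/2+\Ocomp(1)$ and $\tau(g)\leq\epsilon D+\Ocomp(1)$.
So the part of $[q,g^eq]$ between the distances $\epsilon D$ and $4\epsilon D$ from $q$ runs along both $\ell$ and $A(g)$.
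Its middle third $\sigma'$ is located, and $g\sigma'$ runs along $\ell$.
By Corollary~\ref{cor:located}, $g$ lies in a known family, and so does $x=c\inv g$.

If (ii) holds, then~\eqref{eq:h} holds with $h=g^e$ for some $e\neq0$, and with $\rho=bq$ and $\rho'=b'q$ for some $b,b'\in\cB$.

\subparagraph{A short element that moves a part of $\ell$ to $\ell$}
It remains to deal with~\eqref{eq:h}.
In both cases, the first $\Delta/2$ edges of $[q,\rho]$ and of $[q,\rho']$ run along $\ell$, and $3\eta=3\Delta/100$.
So there is a segment $\sigma'$ of length at least $\Delta/4$ such that both $\sigma'$ and $h\sigma'$ run along $\ell$.
Note that $h$ may reverse the direction, so $\sigma'$ need not run along $A(h)$.

Let $\ell$ run along $v^J\sigma_0$, as in the definition of a located segment.
Apply Lemma~\ref{lem:matching}, with $\sigma_0'=\sigma_0$, and then Lemma~\ref{lem:zoom} to the element $v^{-J}hv^J$.
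We obtain that
\begin{equation}\label{eq:hfamily}
h\in v^J\gen rh_0v^{-J}\quad\text{for some known } r,h_0\enspace.
\end{equation}
The proof of Lemma~\ref{lem:zoom} gives a subsegment of $\sigma_0$ located by L1, and we translate it by $v^J$.
This yields a located segment $\sigma$ of length $\tau(h)+\Ocomp(1)$ that runs along $A(h)$.

In Case~1 we have $h=x\inv ax$.
So $x\sigma$ runs along $A(a)$ and has length $\tau(a)+\Ocomp(1)$.
It is located by L2, and Corollary~\ref{cor:located} applies to $x$.

In Case~2 we have $h=g^e$.
If $|e|=1$, then $g$ lies in a known family by~\eqref{eq:hfamily}.
If $|e|\geq2$, then $\sigma$ runs along $A(g)$ and has length at least $2\tau(g)-\Ocomp(1)$.
So $g$ moves one half of $\sigma$ to a segment that runs along $\sigma$, and Corollary~\ref{cor:located} applies to $g$.
In either case $x=c\inv g$ lies in a known family.
This ends the proof of Lemma~\ref{lem:superset}. \qed

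\section{Restricting the superset of solutions}

\subparagraph{Idea}
We substitute $u_1^{I_1}u_2^{I_2}u_3^{I_3}g$ for $X$ and want to find the values of the parameters for which the result is trivial.
In a free group, a reduced word with powers of one base can be trivial only if one of its exponents is almost $0$, see~\cite{FJ}.
Here the bases may have very different lengths, and a power of a short base can cancel for a long time against a single copy of a long one.
We therefore measure each exponent from the place at which the neighbouring axis leaves the axis of its base.
This place depends only on the adjacent constant and base.

An \emph{integer expression} is an affine function $\Z^s\to\Z$ with integer coefficients, where $s\leq3$ is the number of parameters.
A \emph{parametric word} is a product of elements of $G$ and powers $u^\phi$, where $\phi$ is an integer expression.
Two parametric words are \emph{equivalent} if they have the same value for all values of the parameters.

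Only three bases $u$ occur.
Using Lemma~\ref{lem:ops} and the conjugacy algorithm, we replace them so that each base is its own root and no base is conjugate to another one or to its inverse.
A parametric word
\begin{equation}\label{eq:reduced}
W=c_0u_1^{\phi_1}c_1\cdots u_k^{\phi_k}c_k
\end{equation}
is \emph{reduced} if all $\phi_i$ are non-constant, and $c_i\notin\gen{u_i}$ whenever $0<i<k$ and $u_i=u_{i+1}$.
By A3, in a reduced word $u_i$ does not commute with $c_iu_{i+1}c_i\inv$.

\subsection{Some exponent is almost zero}
The \emph{entries} of the $i$-th power in~\eqref{eq:reduced} are the two points $c_{i-1}\inv u_{i-1}^{\pm\infty}$, and its \emph{exits} are the two points $c_iu_{i+1}^{\pm\infty}$.
The first power has the single entry $c_0\inv$, and the last one has the single exit $c_k$.

\begin{lemma}\label{lem:zero}
There is a constant $C$ with the following property.
Let $W$ be reduced, with $k\geq1$, and let $W(\mathbf n)=1$ for some $\mathbf n\in\Z^s$.
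Then for some $i$ there are an entry $y$ and an exit $y'$ of the $i$-th power such that the projections of $y$ and $u_i^{\phi_i(\mathbf n)}y'$ to $A(u_i)$ are at distance at most $C\tau(u_i)$.
\end{lemma}
\begin{proof}
Let $\gamma_i$ be the value at $\mathbf n$ of the prefix of $W$ that precedes the $i$-th power.
Put $B_i=\gamma_iA(u_i)$ and $\tau_i=\tau(u_i)$.
Put also $B_0=\{1\}$, $B_{k+1}=\{W(\mathbf n)\}$ and $\tau_0=\tau_{k+1}=0$.
Suppose that the claim fails.
Then on each $B_i$, the projection of any end of $B_{i-1}$ is at distance more than $C\tau_i$ from the projection of any end of $B_{i+1}$.
By A3 there is a constant $C_1$ such that for $j=i\pm1$ the projection of $B_j$ to $B_i$ has length at most $C_1\max(\tau_i,\tau_j)$.

Let $z_0=1$ and $z_{k+1}=W(\mathbf n)$.
We choose points $z_i\in B_i$ in the order of decreasing $\tau_i$, so that $z_i$ is far from the projection of each neighbour $B_j$ with $\tau_j\leq\tau_i$.
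For $j=i\pm1$ we first define a point $e_j\in B_i$.
If $\tau_j>\tau_i$, then $z_j$ is already chosen and is far from $B_i$.
By T2 it projects close to the projection of an end of $B_j$, and we take the latter as $e_j$.
If $\tau_j\leq\tau_i$, then $e_j$ is the projection of any end of $B_j$, and the whole projection of $B_j$ lies within $C_1\tau_i$ from it.
Let $z_i$ be the midpoint of $[e_{i-1},e_{i+1}]$.

In both cases the projection of $z_j$ to $B_i$ is within $C_1\tau_i+\Ocomp(1)$ from $e_j$.
So $z_{i-1}$ and $z_{i+1}$ project to opposite sides of $z_i$, at distance at least $(C/2-C_1)\tau_i-\Ocomp(1)$ from it.
Thus all backtracking in the chain $z_0,\ldots,z_{k+1}$ is $\Ocomp(1)$.
By A1, for large $C$ all its steps are long enough for Lemma~\ref{lem:chain}.
Hence $W(\mathbf n)\neq1$, a contradiction.
\end{proof}

\subsection{Reducing a compressed parametric word}

\begin{lemma}\label{lem:reduction}
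Given an SLP for a parametric word, we can compute in polynomial time an SLP for an equivalent reduced word.
Its terminals are powers $u^\phi$ and elements of $G$, the latter again given by SLPs.
The reduction does not increase the number of powers.
\end{lemma}
\begin{proof}
We first arrange that cancellation is literal.
For each pair of bases $u,v$ we keep a table with one representative of each double coset $\gen uc\gen v$ met so far, other than $\gen u$ itself when $u=v$.
When $c$ is added for $(u,v)$, we add $c\inv$ for $(v,u)$.
This causes no conflict for $u=v$.
Indeed, $c\inv=u^icu^j$ gives $(cu^i)^2=u^{i-j}$, and so $c\in\gen u$ by A3 and the absence of torsion.

We can test whether $c=u^ic_*v^j$ for a table entry $c_*$ and find $i,j$.
The equality implies $cv^\infty=u^ic_*v^\infty$.
So Lemma~\ref{lem:ops} gives $\Ocomp(1)$ candidates for $i$, and for each of them it finds $j$, if there is one.
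To \emph{normalise} a constant $c$ between $u^\phi$ and $v^\psi$, we replace these three factors with $u^{\phi+i}c_*v^{j+\psi}$, adding $c$ to the table if needed.

We process the nonterminals bottom-up.
For each of them we store a reduced word~\eqref{eq:reduced} as its two outer constants $c_0,c_k$ and a grammar for its \emph{core} $u_1^{\phi_1}c_1\cdots u_k^{\phi_k}$.
The letters of the core are powers and table entries, the latter marked with their pair of bases.
Consider a rule $A\to BC$; we may assume that both cores are nonempty.
Let $e$ be the product of the two outer constants that meet, and let $u^\phi$ and $v^\psi$ be the adjacent powers.
If $u\neq v$ or $e\notin\gen u$, we normalise $e$ and are done.

Otherwise we absorb $e$ into $u^\phi$.
Then we cancel the longest suffix of the first core that is the literal inverse of a prefix of the second core; this is a longest common prefix computation.
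If a core is exhausted, we move the constant at the exposed end of the other core, if there is one, into the outer constant.
If two powers meet and the sum of their exponents is non-constant, we merge them.

In the remaining cases a new constant $e'=c\,t^\chi c'$ appears, where $t$ is a base and $\chi$ is an integer.
Either two powers met and $\chi\neq0$, or two table entries that are not literal inverses met and $\chi=0$.
If $c$ or $c'$ is an outer constant, then $e'$ is the new outer constant.
Otherwise we claim that no further cancellation occurs.
Suppose that the powers on both sides of $e'$ have the same base $t'$ and that $e'\in\gen{t'}$.
Then $c'\in\gen tc\inv\gen{t'}$, so $c'=c\inv$ by the choice of the table, and therefore $\chi\neq0$.
But then $ctc\inv$ commutes with $t'$, which is impossible in a reduced word.
So we normalise $e'$ and are done.

Each rule adds $\Ocomp(1)$ letters, and $\Ocomp(1)$ rules that concatenate or take subwords.
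Each new constant is a product of $\Ocomp(1)$ earlier constants, their inverses and powers of bases, so all constants can be kept in one common SLP.
By A1 and A3, one rule multiplies the lengths of the constants and the coefficients of the expressions by at most a polynomial in the lengths of the bases.
So all numbers have polynomially many bits, and the common SLP has polynomial size.
At the end we convert the grammar to an SLP.
\end{proof}

\begin{lemma}\label{lem:solve}
Given SLPs for parametric words with $s\leq3$ parameters, we can compute in polynomial time the set of all $\mathbf n\in\Z^s$ at which all of them are trivial, as a union of polynomially many cosets of subgroups of $\Z^s$.
\end{lemma}
\begin{proof}
We use induction on $s$.
Reduce all the words.
If no powers remain, which is always the case for $s=0$, then the answer is $\Z^s$ or the empty set, depending on whether all the resulting constants are trivial.

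Otherwise take a reduced word $W$ that contains a power.
The entries and exits of a power are determined by the adjacent constants and the bases with which they are marked.
The SLP of $W$ has only polynomially many different subwords of length three, since each rule creates at most two new ones.
For each such subword with a power $u^\phi$ in the middle, and for each entry and exit, Lemma~\ref{lem:ops} gives $\Ocomp(1)$ values that $\phi$ can take under the condition of Lemma~\ref{lem:zero}.

We obtain polynomially many equations $\phi(\mathbf n)=k$, with $\phi$ non-constant, such that every solution satisfies one of them.
The integer solutions of such an equation form either the empty set or a coset, which we parametrise by $s-1$ parameters using the extended Euclidean algorithm.
We substitute this parametrisation into all the words and apply the induction assumption.
\end{proof}

\subsection{Algorithm and running time}
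Lemmata~\ref{lem:superset} and~\ref{lem:solve} already describe the solutions by words with three powers.
The last lemma shows that one of these powers always disappears.

\begin{lemma}\label{lem:two}
Let $w\neq1$ in $G*\gen X$.
If all values of a reduced parametric word $W$ with at most three powers are solutions of $w$, then $W$ has at most two powers.
\end{lemma}
\begin{proof}
Suppose that it has three.
Choose $\mathbf n\in\Z^s$ at which the linear parts of $\phi_1,\phi_2,\phi_3$ are all nonzero, and let $x_t=W(t\mathbf n)$ for large $t$.
In this proof, bounded means bounded independently of $t$.

Let $\gamma_i$ and $B_i$ be as in the proof of Lemma~\ref{lem:zero}, and consider the chain $1,\gamma_2,\gamma_3,x_t$.
The lengths of its steps tend to infinity, and by A3 its backtracking is bounded.
By Lemma~\ref{lem:chain}, the geodesic $[1,x_t]$ runs along $B_1$, $B_2$ and $B_3$ in this order, each time for a distance that tends to infinity.

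By Lemma~\ref{lem:rays}, this geodesic splits into a part that runs along some $[1,\xi]$ and a part that runs along some $x_t[1,\zeta]$.
One of the two parts, say the first, contains at least half of the stretch along $B_2$, and then it contains the stretch along $B_1$ as well.
For large $t$ this forces $\xi=a^\infty$ for some $a\in\cA$.
The ray $[1,a^\infty]$ runs along $A(a)$ apart from a bounded initial segment.
So by A3, for large $t$ both $\gamma_1u_1\gamma_1\inv$ and $\gamma_2u_2\gamma_2\inv$ commute with $a$, and hence with each other.
Then $u_1$ commutes with $c_1u_2c_1\inv$, which contradicts the fact that $W$ is reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Test each equation for triviality in the hyperbolic group $G*\gen X$.
If all are trivial, then every element of $G$ is a solution.
Otherwise apply Lemma~\ref{lem:superset} to a nontrivial one.
This gives polynomially many families $\gen{u_1}\gen{u_2}\gen{u_3}g$ that cover all solutions.

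For each family, substitute $u_1^{I_1}u_2^{I_2}u_3^{I_3}g$ for $X$ in the SLPs of all equations, and apply Lemma~\ref{lem:solve}.
This gives the solutions within the family as polynomially many cosets in $\Z^3$.
Parametrise each coset, substitute the parametrisation into $u_1^{I_1}u_2^{I_2}u_3^{I_3}g$, and reduce the result.
By Lemma~\ref{lem:two} we obtain a word with at most two powers.
Moving the constants to the right, we write it as $u^\phi v^\psi g'$, with trivial $u$ or $v$ if there are fewer powers.
The set of its values is of the form~\eqref{eq:form}, where $\Lambda$ is the image of the affine map $(\phi,\psi)$.

The algorithm makes a bounded number of nested choices, each among polynomially many options, and performs a polynomial-time computation for each of them.
So the total running time is polynomial.
\end{proof}

\end{document}
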